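\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\newcommand{\Mbar}{\overline M}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathsf m}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem*{question}{Question}

\title{Gromov--Witten theory of surfaces and the tautological ring
  in the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
  A linear system of integral curves on a projective surface defines,
  through reduced Gromov--Witten theory, homology classes on the
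  moduli space of stable curves.
  We prove for every surface that these classes are tautological in
  degrees up to about two thirds of the geometric genus of the curves.
  The proof rests on a general criterion: in low degree, a class is
  tautological as soon as its restrictions to the boundary are.
  For the zero-cycles of nodal curves of high degree, we obtain the
  result in the Chow group.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a nonsingular complex projective variety, and let $\pi$ be
the map from $\Mbar_{g,n}(X,\beta)$ to $\Mbar_{g,n}$ which stabilizes
the source curve.
As in \cite{Ja}, a \emph{GW-class} of $X$ is a class
\begin{equation*}
  \pi_*\left(\prod_{i=1}^n \psi_i^{a_i}\ev_i^*(\gamma_i)\cap
    [\Mbar_{g,n}(X,\beta)]^\vir\right)\in H_*(\Mbar_{g,n}),
\end{equation*}
where $a_i\ge0$ and $\gamma_i\in H^*(X)$.
The tautological ring $RH^*(\Mbar_{g,n})$ is spanned by the
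push-forwards of products of $\kappa$- and $\psi$-classes under gluing
maps \cite{GrPa03}.

\begin{question}[\cite{FaPa05, LePa09}]
  Is every GW-class tautological?
\end{question}

The answer is positive for toric varieties \cite{GrPa99}, for varieties
with semisimple quantum cohomology \cite{Te12} and, by a theorem of
Janda \cite{Ja}, for curves.
Argüz, Bousseau, Pandharipande and Zvonkine \cite{ABPZ} settled
complete intersections in projective space, and Maulik and Ranganathan
\cite{MaRa25} settled targets having a simple normal crossings
degeneration whose strata are already understood.
Each of these results uses special geometry of the target.

On a surface with $p_g>0$, the virtual class of a sufficiently ample
curve class vanishes, and curves are counted by a \emph{reduced} class
instead \cite{KiLi13, KoTh14}.
The question makes sense for the reduced class as well.
Bülles \cite{Bu19} has answered it for primitive classes on K3
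surfaces.

\smallskip

In this article we restrict the degree of the class and leave the
surface arbitrary.
Let $S$ be a nonsingular projective surface, let $L$ be a line bundle
with
\begin{equation}
  \label{eq:van}
  H^1(S,L)=H^2(S,L)=0,
\end{equation}
and let $P\subset|L|$ be a linear system of integral curves.
The space $\Mbar_{g,n}(S,P)$ of stable maps whose image divisor lies in
$P$ has a reduced class of dimension $g-p+\dim P+n$, where $p$ is the
arithmetic genus of the curves in $|L|$.
We call
\begin{equation}
  \label{eq:sev}
  \pi_*\left(\prod_{i=1}^n \psi_i^{a_i}\ev_i^*(\gamma_i)\cap
    [\Mbar_{g,n}(S,P)]^\red\right)\in H_*(\Mbar_{g,n})
\end{equation}
a \emph{Severi class} of $P$.
For sufficiently ample $L$, general $P$, $n=0$ and $g=p-\dim P$, its
degree is the number of nodal curves in Göttsche's conjecture
\cite{KST11, KoTh14}.

\begin{theorem}
  \label{thm:main}
  Let $k\ge0$, and assume that every curve in $P$ has geometric genus
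  at least $\frac32k+2$.
  Then, for all $g$, $n$ and all insertions, the Severi classes of $P$
  in $H_k(\Mbar_{g,n})$ are tautological.
  In particular, they vanish if $k$ is odd.
\end{theorem}

The hypothesis is easy to meet on any surface.

\begin{corollary}
  \label{cor:ample}
  Let $L=A^{\otimes d}$ satisfy \eqref{eq:van}, with $A$ very ample.
  Let $0\le m<d/2$ and $0\le k\le\frac23(p-m-2)$.
  \begin{enumerate}
  \item For a general $P\subset|L|$ of dimension $m$, all Severi
    classes in $H_k$ are tautological.
  \item If $p_g(S)=q(S)=0$, every GW-class in $H_k$ with curve class
    $c_1(L)$ and at least $\dim|L|-m$ point insertions is tautological.
  \end{enumerate}
\end{corollary}

The second part applies, for example, to all fake projective planes.
Neither part holds for reasons of degree alone: attaching a fixed curve
at a moving point to the genus two example of \cite{GrPa03} gives
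non-tautological algebraic classes of one fixed dimension in all large
genera.

\smallskip

Behind Theorem~\ref{thm:main} is a property of the moduli space of
curves.
Its simplest form is the following.

\begin{theorem}
  \label{thm:crit}
  Let $g>\frac34(k+1)(k+2)$.
  A class in $H_k(\Mbar_{g,n})$ is tautological if and only if its
  pullbacks under all one-edge gluing maps are tautological.
\end{theorem}

\begin{corollary}
  \label{cor:all}
  Let $X$ be any nonsingular projective variety.
  If its GW-classes in $H_{\le k}(\Mbar_{g,n})$ are tautological for
  $g\le\frac34(k+1)(k+2)$ and all $n$, then they are tautological for
  all $g$ and $n$.
\end{corollary}

In dimension zero we can also work modulo rational equivalence, with no
assumption on the field of definition of $S$.

\begin{theorem}
  \label{thm:chow}
  Let $A$ be very ample on $S$ and let $\delta,n\ge0$.
  For all sufficiently large $d$, the following holds.
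  If $C$ is the normalization of an integral $\delta$-nodal curve in
  $|A^{\otimes d}|$ and $p_1,\dotsc,p_n\in C$ are distinct, then
  $[C,p_1,\dotsc,p_n]$ is tautological in $A_0(\Mbar_{g,n})$.
\end{theorem}

Pandharipande and Schmitt \cite{PaSc20} proved results of this kind,
without assuming high degree, for rational and K3 surfaces, and asked
about other surfaces.

We do not settle the Question in general, even for surfaces.
Theorem~\ref{thm:main} says nothing about linear systems containing
reducible or non-reduced curves, or about degrees beyond the range of
Harer stability.

\smallskip

The proofs are arranged as follows.
In Section~\ref{sec:min}, we construct tautological classes which
vanish on the boundary and are dual to the monomials in $\kappa$ and
$\psi$.
They allow us to divide by $\psi$-classes at a vertex of large genus.
In Section~\ref{sec:bd}, we use this to remove the boundary
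restrictions of a class one stratum at a time.
Passing between a class and its boundary restrictions goes back to
Arbarello and Cornalba \cite{ArCo98}, and combining Harer stability
with the Euler classes of the strata is an idea of Teleman \cite{Te12}.
In Section~\ref{sec:lin}, we apply the criterion to Severi classes.
Section~\ref{sec:zero} contains the proof of Theorem~\ref{thm:chow} and
is independent of the others.

\subsection*{Notations and Conventions}

Homology, cohomology and Chow groups have rational coefficients.
We identify homology and cohomology of $\Mbar_{g,n}$ by Poincaré
duality; the \emph{degree} of a class in $H_k$ is $k$.
The \emph{weight} of a monomial in $\kappa_1,\kappa_2,\dotsc$ and
$\psi_1,\dotsc,\psi_n$ is its complex codimension.
The $\kappa$-classes are those of \cite{ArCo96}.

For a stable graph $\Gamma$, we write
\begin{equation*}
  \xi_\Gamma\colon \Mbar_\Gamma=\prod_v\Mbar_v\to\Mbar_{g,n},
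  \qquad \Mbar_v=\Mbar_{g(v),n(v)},
\end{equation*}
for the gluing map.
A contraction $\phi\colon\Gamma\to\Sigma$ induces a map
$\xi_\phi\colon\Mbar_\Gamma\to\Mbar_\Sigma$.
A class on a product of moduli spaces is tautological if it lies in the
tensor product of their tautological rings.
Pullback and push-forward along gluing maps preserve tautological
classes \cite[Appendix~A]{GrPa03}.

\section{Minimal classes}
\label{sec:min}

Following \cite{PaZv19}, we call a class on $\Mbar_{g,n}$
\emph{minimal} if its pullback under $\xi_\Gamma$ vanishes whenever
$\Gamma$ has an edge.
Equivalently, it pairs to zero with all classes pushed forward from the
boundary.
By \cite[Corollaire~8.2.8]{De74}, the latter are exactly the classes
which vanish on $M_{g,n}$.
Minimal classes form an ideal, and they stay minimal under push-forward
along forgetful maps.

We need two known results.

\begin{fact}
  \label{fact:stable}
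  If $3k\le2g-2$, then $H^k(M_{g,n})$ is spanned by monomials in the
  $\kappa$- and $\psi$-classes.
\end{fact}

This is the Madsen--Weiss theorem \cite{MaWe07}, with markings as in
\cite{Lo96}, in the range of Harer stability proved in
\cite{Bo12, RW16}.
It follows that in this range \emph{a minimal class of degree $k$ is
  determined by its pairings with the monomials}.

For $c=(c_1,\dotsc,c_N)$ with all $c_j\ge1$ and $g\ge2$, set
\begin{equation*}
  \Lambda(c)=\lambda_g\lambda_{g-1}\psi_1^{c_1}\cdots\psi_N^{c_N}
  \in RH^*(\Mbar_{g,N}).
\end{equation*}
This class has complex dimension $g-2-\sum_j(c_j-1)$.
It is minimal (compare \cite{BSZ16}).
Indeed, $\lambda_g\lambda_{g-1}$ vanishes on all boundary divisors
except those with a rational tail \cite{Fa99}, and the product of the
$\psi$-classes at the $t$ markings of such a tail vanishes on
$\Mbar_{0,t+1}$.

\begin{fact}[Faber's formula \cite{Fa99, GePa98, LiXu09}]
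  \label{fact:faber}
  There is a constant $A_g\neq0$ such that, whenever
  $\sum_j(c_j-1)=g-2$,
  \begin{equation*}
    \int_{\Mbar_{g,N}}\Lambda(c)=A_g\frac{(2g-3+N)!}{\prod_j(2c_j-1)!!}.
  \end{equation*}
\end{fact}

A monomial $K$ in the $\kappa$-classes can be traded for powers of
$\psi$-classes at additional markings, with exponents at least two and
without changing the exponents $c_j$ \cite{ArCo96}.
So if $K\Lambda(c)$ has dimension zero, then
\begin{equation}
  \label{eq:kappa}
  \int_{\Mbar_{g,N}}K\Lambda(c)=\frac{B_K}{\prod_j(2c_j-1)!!},
\end{equation}
where $B_K$ depends on $g$, $N$ and $K$ but not on $c$, and $B_1\neq0$.

\begin{lemma}
  \label{lem:weights}
  Let $e\ge0$ and write $x'=2e+2-x$.
  There are rational numbers $w_e(1),\dotsc,w_e(2e+1)$ such that, for
  integers $b,b'\ge0$ with $b+b'\le e$, the sum
  \begin{equation*}
    W_e(b,b')=\sum_{x=1}^{2e+1}\frac{w_e(x)}{(2x+2b-1)!!\,(2x'+2b'-1)!!}
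  \end{equation*}
  is nonzero exactly when $(b,b')=(e,0)$.
\end{lemma}
\begin{proof}
  We have
  \begin{equation*}
    \frac{(2x+2e-1)!!\,(2x'+2e-1)!!}{(2x+2b-1)!!\,(2x'+2b'-1)!!}
    =\prod_{i=b+1}^e(2x+2i-1)\prod_{i=b'+1}^e(2x'+2i-1).
  \end{equation*}
  The right side is a polynomial in $x$ of degree at most $2e$.
  By Lagrange interpolation, we can choose $w_e$, independently of $b$
  and $b'$, so that $W_e(b,b')$ is its value at $x=\frac12-e$.
  There the second product is positive, and the first vanishes if and
  only if $b<e$.
\end{proof}

We use the same formula to define $W_e(b,b')$ when $b+b'>e$.

\begin{proposition}
  \label{prop:dual}
  Let $g\ge3r+2$.
  For each monomial $\mm$ of weight $r$ there is a minimal tautological
  class $\mm^\vee\in H_{2r}(\Mbar_{g,n})$ which pairs to $1$ with $\mm$
  and to $0$ with every other monomial.
\end{proposition}
\begin{proof}
  Write
  \begin{equation*}
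    \mm=\psi_1^{e_1}\cdots\psi_n^{e_n}\,
    \kappa_{e_{n+1}}\cdots\kappa_{e_{n+l}}.
  \end{equation*}
  Consider curves with markings $j$ and $j'$ for $1\le j\le n+l$, and
  one further marking $0$.
  Let $\rho$ forget all markings except $1,\dotsc,n$.
  For integers $1\le x_j\le2e_j+1$, define $c=c(x)$ by
  \begin{equation*}
    c_j=x_j,\qquad c_{j'}=2e_j+2-x_j,\qquad c_0=g-1-3r.
  \end{equation*}
  All entries are positive, and $\Lambda(c)$ has complex dimension $r$.
  Hence
  \begin{equation*}
    Z_\mm=\sum_x\prod_{j=1}^{n+l}w_{e_j}(x_j)\cdot\rho_*\Lambda(c(x))
  \end{equation*}
  is a minimal tautological class of degree $2r$.

  Let $\mm'$ be a monomial of weight $r$.
  Since $\Lambda(c)$ is minimal, we may compute its pairing with
  $\rho^*\mm'$ using the identities valid on smooth curves,
  \begin{equation*}
    \rho^*\psi_i=\psi_i,\qquad
    \rho^*\kappa_a=\kappa_a-\sum_{t\text{ forgotten}}\psi_t^a.
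  \end{equation*}
  These expand $\rho^*\mm'$ into terms $\pm K\prod_t\psi_t^{b_t}$.
  By \eqref{eq:kappa}, such a term contributes
  \begin{equation*}
    \pm\frac{B_K}{(2c_0+2b_0-1)!!}\prod_{j=1}^{n+l}W_{e_j}(b_j,b_{j'})
  \end{equation*}
  to $\langle\mm',Z_\mm\rangle$.
  By Lemma~\ref{lem:weights}, this vanishes unless $b_j+b_{j'}\ge e_j$
  for all $j$.
  As $\sum_je_j=r$, equality then holds for all $j$, and $K=1$ and
  $b_0=0$.
  Applying the lemma again, we find that the contributing terms are
  exactly those equal to $\pm\prod_{j=1}^{n+l}\psi_j^{e_j}$.

  Such a term occurs only if $\mm'$ has the same $\psi$-factors as
  $\mm$ and its $\kappa$-indices refine the partition
  $(e_{n+1},\dotsc,e_{n+l})$.
  For $\mm'=\mm$ it does occur, always with sign $(-1)^l$.
  The matrix $\langle\mm',Z_\mm\rangle$ is therefore triangular with
  nonzero diagonal.
  Inverting it gives the classes $\mm^\vee$.
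\end{proof}

Let $g\ge\frac32k+2$, and define an operator on
$H_{\le k}(\Mbar_{g,n})$ by
\begin{equation*}
  \Pi(\alpha)=\sum_\mm\langle\mm,\alpha\rangle\,\mm^\vee,
\end{equation*}
where $\mm$ runs over the monomials of weight at most $k/2$.
Comparing pairings and using Fact~\ref{fact:stable}, we obtain
\begin{equation}
  \label{eq:proj}
  \Pi(\alpha)=\alpha\quad\text{if $\alpha$ is minimal,}
\end{equation}
so that minimal classes of degree at most $k$ are tautological.
In the same way,
\begin{equation}
  \label{eq:shift}
  \psi_i\cdot\mm^\vee=
  \begin{cases}
    (\mm/\psi_i)^\vee,&\text{if $\psi_i$ divides $\mm$,}\\
    0,&\text{otherwise.}
  \end{cases}
\end{equation}

\section{Reduction to the boundary}
\label{sec:bd}

Fix $k$, and call a vertex \emph{large} if its genus is at least
$\frac32k+2$.
For $\Omega\in H_k(\Mbar_{g,n})$, let $\Supp(\Omega)$ be the finite set
of isomorphism classes of stable graphs $\Gamma$ with
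$\xi_\Gamma^*\Omega\neq0$.
We allow the graph without edges.
The set $\Supp(\Omega)$ is closed under contraction of edges.

\begin{proposition}
  \label{prop:crit}
  A class $\Omega\in H_k(\Mbar_{g,n})$ is tautological if
  \begin{itemize}
  \item[(a)] $\xi_\Gamma^*\Omega$ is tautological whenever $\Gamma$ has
    an edge, and
  \item[(b)] every graph in $\Supp(\Omega)$ has a large vertex.
  \end{itemize}
\end{proposition}
\begin{proof}
  We use induction on the size of $\Supp(\Omega)$.
  If it is empty, then $\Omega=0$.
  Otherwise choose $\Gamma\in\Supp(\Omega)$ with as many edges as
  possible.
  Then $\xi_\Gamma^*\Omega$ lies in the tensor product of the spaces of
  minimal classes of the vertices.
  If $\Gamma$ has no edge, we conclude by (b) and \eqref{eq:proj}.

  Suppose that $\Gamma$ has an edge.
  We will construct a tautological class $\Omega'$ of degree $k$ with
  \begin{equation}
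    \label{eq:goal}
    \Supp(\Omega')\subset\Supp(\Omega),\qquad
    \xi_\Gamma^*\Omega'=c\,\xi_\Gamma^*\Omega,\qquad c>0.
  \end{equation}
  Then $\Omega-\Omega'/c$ satisfies (a) and (b) and has smaller
  support, which completes the induction.

  \smallskip
  \noindent\emph{Construction.}
  Choose a large vertex $v$ of $\Gamma$, and let $\Sigma$ be obtained
  by contracting all edges not incident to $v$.
  It has at least one edge.
  Write $\Mbar_\Sigma=\Mbar_v\times B$ and set
  \begin{equation*}
    y=(\Pi\otimes1)\,\xi_\Sigma^*\Omega=\sum_\mm\mm^\vee\otimes t_\mm,
    \qquad t_\mm=\mathrm{pr}_{B*}(\mm\cdot\xi_\Sigma^*\Omega).
  \end{equation*}
  By (a), the classes $t_\mm$ are tautological.
  Let $U\subset H_*(B)$ be the span of their products with monomials in
  the $\psi$-classes.
  Let $V$ be the span of the classes $\mm^\vee\otimes u$ of degree at
  most $k$, with $u\in U$ homogeneous.

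  Let $\{h,h'\}$ be an edge of $\Sigma$ with $h$ at $v$.
  On the part of $V$ of degree at most $k-2$, define
  $D(\mm^\vee\otimes u)=(\psi_h\mm)^\vee\otimes u$.
  By \eqref{eq:shift}, we have $\psi_hD=1$ and
  $\psi_{h'}D=D\psi_{h'}$, also when the edge is a loop.
  So for $\alpha\in V$ of degree at most $k-2$,
  \begin{equation*}
    (\psi_h+\psi_{h'})\sum_{i\ge0}(-1)^iD^{i+1}\psi_{h'}^i\alpha=\alpha.
  \end{equation*}
  The class $y\in V$ has degree $k-2|E(\Sigma)|$.
  We can thus divide once for each edge, and find $z\in V$ of degree
  $k$ with
  \begin{equation}
    \label{eq:divide}
    \prod_{\{h,h'\}\in E(\Sigma)}(-\psi_h-\psi_{h'})\cdot z=y.
  \end{equation}
  Set $\Omega'=\xi_{\Sigma*}z$.
  This class is tautological.

  \smallskip
  \noindent\emph{The support of $\Omega'$.}
  Let $\phi\colon\Theta\to\Sigma$ be a contraction with
  $\xi_\phi^*z\neq0$.
  We claim that $\Theta\in\Supp(\Omega)$.
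  Since the $\mm^\vee$ are minimal, $\phi$ contracts no edge to $v$.
  Hence $\xi_\phi=\mathrm{id}\times\xi'$ for a gluing map $\xi'$ to
  $B$, and ${\xi'}^*t_\mm\neq0$ for some $\mm$.
  But ${\xi'}^*t_\mm$ is the push-forward of
  $\mm\cdot\xi_\Theta^*\Omega$ along the projection forgetting
  $\Mbar_v$.
  This proves the claim.

  For any stable graph $\Delta$, the excess intersection formula
  \cite[Appendix~A]{GrPa03} gives
  \begin{equation}
    \label{eq:excess}
    \xi_\Delta^*\Omega'=\sum_{\Theta,\chi,\phi}\xi_{\chi*}
    \Big(\prod_{\{h,h'\}}(-\psi_h-\psi_{h'})\cdot\xi_\phi^*z\Big).
  \end{equation}
  The sum is over isomorphism classes of graphs $\Theta$ with
  contractions $\chi\colon\Theta\to\Delta$ and
  $\phi\colon\Theta\to\Sigma$ such that no edge is contracted by both.
  The product is over the edges contracted by neither.
  If a term is nonzero, then $\Theta$, and therefore $\Delta$, lies in
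  $\Supp(\Omega)$.

  \smallskip
  \noindent\emph{The restriction to $\Gamma$.}
  Take $\Delta=\Gamma$ in \eqref{eq:excess}.
  By the choice of $\Gamma$, the contraction $\chi$ is an isomorphism
  in every nonzero term.
  Together with \eqref{eq:divide}, this gives
  \begin{equation*}
    \xi_\Gamma^*\Omega'=\sum_{\phi\colon\Gamma\to\Sigma}\xi_\phi^*y.
  \end{equation*}
  If $\phi$ contracts an edge to $v$, the summand vanishes.
  Otherwise the preimage of $v$ is a single vertex, and the summand is
  obtained from $\xi_\Gamma^*\Omega$ by applying $\Pi$ at that vertex.
  By \eqref{eq:proj}, it equals $\xi_\Gamma^*\Omega$.
  The contraction which defines $\Sigma$ is of the second kind, so
  \eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
  The condition is necessary, and it implies (a).
  A graph in $\Supp(\Omega)$ has at most $k/2$ edges.
  If none of its vertices were large, each would have genus at most
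  $\frac32(k+1)$.
  There are at most $|E|+1$ vertices, so we would get
  \begin{equation*}
    g=\sum_v(g(v)-1)+|E|+1\le\tfrac32(k+1)(|E|+1)\le\tfrac34(k+1)(k+2).
  \end{equation*}
  Hence (b) holds as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
  By the splitting axiom \cite{Be97}, the pullback of a GW-class under
  a one-edge gluing map is a linear combination of GW-classes, or of
  products of two GW-classes, all of smaller degree.
  The claim follows from Theorem~\ref{thm:crit} by induction on the
  degree.
\end{proof}

\section{Linear systems}
\label{sec:lin}

\subsection{The reduced class}
\label{sec:redclass}

Let $\beta=c_1(L)$.
In the Hilbert scheme of curves of class $\beta$, let $\mathsf H$ be
the open set of integral curves $D$ of geometric genus at least two for
which $\OO(D)$ satisfies \eqref{eq:van}.
It is open in a projective bundle over an open subset of the Picard
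scheme, so it is nonsingular.
Under the hypothesis of Theorem~\ref{thm:main}, it contains $P$.

Let $\dv$ be the morphism which sends a stable map to its image divisor
\cite{KoTh14}, and let
\begin{equation*}
  \mathsf M_{g,n}=\dv^{-1}(\mathsf H)\subset\Mbar_{g,n}(S,\beta).
\end{equation*}
A map $f\colon C\to S$ in $\mathsf M_{g,n}$ has one \emph{main}
component, which is birational to its image $D$, and it contracts all
other components.
In particular, the pointed curve $C$ is stable.

Let $\mathcal T$ be the complex with fibers $R\Gamma(C,f^*T_S)$.
Its dual is the obstruction theory of $\mathsf M_{g,n}$ over
$\Mbar_{g,n}$.
A resolution $[E_0\to E_1]$ of $\mathcal T$ by vector bundles
determines a cone $\mathsf C\subset E_1$ such that $[\mathsf C/E_0]$ is
the relative intrinsic normal cone \cite{Be97, BeFa97}.

A form $\theta\in H^0(K_S)$ gives a map
$f^*T_S\to f^*\Omega_S\to\omega_C$, and thus a functional on
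$H^1(f^*T_S)$.
By Serre duality, this functional is zero only if $\theta$ vanishes
along $D$, and then $\theta=0$ by \eqref{eq:van}.
We obtain a surjection $E_1\to H^0(K_S)^\vee\otimes\OO$.
By the cosection theorem of Kiem and Li
\cite[Sections~4 and~6]{KiLi13}, the support of $\mathsf C$ lies in its
kernel $F$.
The reduced classes are
\begin{equation*}
  [\mathsf M_{g,n}]^\red=0_F^![\mathsf C],\qquad
  [\Mbar_{g,n}(S,P)]^\red=\iota^![\mathsf M_{g,n}]^\red,
\end{equation*}
where $\iota\colon P\to\mathsf H$ is the inclusion.
If $p_g(S)=0$, the first is the ordinary virtual class.

\subsection{Contracted components}

For a stable graph $\Gamma$, the main component belongs to exactly one
vertex $v$, and the map is constant at the other vertices.
Therefore
\begin{equation}
  \label{eq:split}
  \mathsf M_{g,n}\times_{\Mbar_{g,n}}\Mbar_\Gamma
  =\bigsqcup_v\mathsf N_{\Gamma,v}\times B_{\Gamma,v},\qquad
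  B_{\Gamma,v}=\prod_{w\neq v}\Mbar_w.
\end{equation}
Here $\mathsf N_{\Gamma,v}\subset\mathsf M_{g(v),n(v)}$ is the closed
substack on which two half-edges have the same image in $S$ whenever
they form a loop or lead to the same component of $\Gamma\setminus v$.
Let $N_{\Gamma,v}$ be the part of $\mathsf N_{\Gamma,v}$ over $P$.

We call a class $z\in H_*(\Mbar_{g,n}(S,P))$ \emph{tame} if, for all
$\Gamma$ and $v$, the component $(\xi_\Gamma^!z)_v$ of its refined
pullback lies in
\begin{equation*}
  H_*(N_{\Gamma,v})\otimes RH^*(B_{\Gamma,v}).
\end{equation*}

\begin{lemma}
  \label{lem:tame}
  The class inside the parentheses in \eqref{eq:sev} is tame.
\end{lemma}
\begin{proof}
  We use the description of virtual classes by Segre classes, as in
  \cite{Si04}.
  Work on one piece $\mathsf N\times B$ of \eqref{eq:split}.
  Let $\mathsf C_\Gamma\subset E_1$ be the cone defined by its
  intrinsic normal cone over $\Mbar_\Gamma$.
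  By Vistoli's rational equivalence (see the proof of
  \cite[Proposition~7.2]{BeFa97}), we have
  $\xi_\Gamma^![\mathsf C]=[\mathsf C_\Gamma]$ in the Chow group of the
  pullback of $\mathsf C$, hence also in that of $F$.
  Since $c(F)=c(E_1)$, the class
  $(\xi_\Gamma^![\mathsf M_{g,n}]^\red)_v$ is the part of the expected
  dimension of
  \begin{equation*}
    c(E_1)\cap s(\mathsf C_\Gamma)
    =c(-\mathcal T)\cap\big(c(E_0)\cap s(\mathsf C_\Gamma)\big).
  \end{equation*}
  The class $c(E_0)\cap s(\mathsf C_\Gamma)$ depends only on the cone
  stack $[\mathsf C_\Gamma/E_0]$, as one sees by applying
  \cite[Example~4.1.6]{Fu98} to the fiber product of two presentations.
  The map $\mathsf N\times B\to\Mbar_v\times B$ is a flat base change
  of $\mathsf N\to\Mbar_v$, so this cone stack is pulled back from
  $\mathsf N$.
  The class is therefore of the form $\sigma\times[B]$.

  Normalizing the nodes given by $\Gamma$, we find in $K$-theory
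  \begin{equation*}
    \mathcal T=\mathcal T_v
    +\sum_{w\neq v}(\OO-\mathbb E_w^\vee)\otimes\ev_w^*T_S
    -\sum_{e\in E(\Gamma)}\ev_e^*T_S.
  \end{equation*}
  Here $\mathcal T_v$ is the corresponding complex on $\mathsf N$ and
  $\mathbb E_w$ is the Hodge bundle of $\Mbar_w$.
  The maps $\ev_w$ and $\ev_e$ record the image in $S$ of a contracted
  vertex or a node, and they factor through $\mathsf N$.
  So $c(-\mathcal T)$ is a polynomial in classes from $\mathsf N$ and
  $\lambda$-classes from $B$.
  Consequently, $(\xi_\Gamma^![\mathsf M_{g,n}]^\red)_v$ is a sum of
  products of cycles on $\mathsf N$ with tautological classes on $B$.

  The operation $\iota^!$ commutes with $\xi_\Gamma^!$ and acts only on
  the first factor.
  The same is true of the classes $\ev_i^*(\gamma_i)$.
  Each $\psi_i$ either comes from the first factor or is tautological
  on $B$.
\end{proof}

\subsection{Proof of the main theorem}

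In view of Lemma~\ref{lem:tame}, Theorem~\ref{thm:main} is a special
case of the next statement.

\begin{proposition}
  \label{prop:tame}
  Let $P$ be as in Theorem~\ref{thm:main}.
  If $z$ is a tame class of degree at most $k$, then $\pi_*z$ is
  tautological.
\end{proposition}
\begin{proof}
  We use induction on $3g-3+n$ and verify the hypotheses of
  Proposition~\ref{prop:crit}.
  The class $\xi_\Gamma^*\pi_*z$ is the sum of the push-forwards of the
  classes $(\xi_\Gamma^!z)_v$.
  If $N_{\Gamma,v}$ is not empty, then $g(v)$ is at least the geometric
  genus of some curve in $P$.
  This gives (b).

  Suppose that $\Gamma$ has an edge.
  Choose a homogeneous basis $t_j$ of $RH^*(B_{\Gamma,v})$ and write
  $(\xi_\Gamma^!z)_v=\sum_jz_j\otimes t_j$.
  We regard the $z_j$ as classes on $\Mbar_{g(v),n(v)}(S,P)$ by
  push-forward.
  They have degree at most $k$, and we claim that they are tame.
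  Let $\Gamma'$ be a stable graph of type $(g(v),n(v))$ with a vertex
  $v'$, and let $\Gamma''$ be obtained by inserting $\Gamma'$ at $v$.
  By functoriality of refined pullbacks,
  \begin{equation*}
    \sum_j(\xi_{\Gamma'}^!z_j)_{v'}\otimes t_j
  \end{equation*}
  is the push-forward of $(\xi_{\Gamma''}^!z)_{v'}$ along the inclusion
  $N_{\Gamma'',v'}\subset N_{\Gamma',v'}$.
  It thus lies in
  $H_*(N_{\Gamma',v'})\otimes RH^*(B_{\Gamma',v'})\otimes
  RH^*(B_{\Gamma,v})$, and the claim follows by taking the coefficient
  of $t_j$.

  By induction, the classes $\pi_*z_j$ are tautological.
  This gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ample}]
  The bundle $L$ is $m$-very ample.
  By \cite[Proposition~2.1]{KST11}, every curve $D$ in a general $P$ of
  dimension $m$ is then reduced with $\delta$-invariant at most $m$.
  Suppose that $D=D_1+D_2$ with $0<a=A\cdot D_1\le A\cdot D_2$.
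  The Hodge index theorem gives $D_1^2\le a^2/A^2\le ad/2$, so the
  $\delta$-invariant would be at least
  \begin{equation*}
    D_1\cdot D_2=ad-D_1^2\ge d/2>m.
  \end{equation*}
  Hence $D$ is integral of geometric genus at least
  $p-m\ge\frac32k+2$, and the first part follows.

  For the second part, all curves of class $\beta$ lie in $|L|$.
  Those which are not integral of geometric genus at least $p-m$ form a
  closed set, which by the above has codimension greater than $m$.
  It is therefore disjoint from the system $P$ of curves through
  $\dim|L|-m$ general points.
  Represent that many point insertions by these points, using refined
  pullback along the evaluation maps.
  The resulting class is supported on $\Mbar_{g,n}(S,P)$ and may be
  computed from $[\mathsf M_{g,n}]^\red$.
  The proof of Lemma~\ref{lem:tame}, with this refined pullback in
  place of $\iota^!$, shows that it is tame.
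  Now apply Proposition~\ref{prop:tame}.
\end{proof}

\section{Zero-cycles}
\label{sec:zero}

In this section we use the Chow groups of the coarse moduli spaces.
Stable curves with only rational components lie in the image of
$\Mbar_{0,2g+n}$, so they all have the same class.
This class spans the tautological zero-cycles \cite{PaSc20}, and we
call a pointed curve \emph{tautological} if it has this class.
We will use three elementary observations.
\begin{enumerate}
\item All points in the closure of the image of a rational variety in
  $\Mbar_{g,n}$ are rationally equivalent.
\item Gluing respects rational equivalence.
  So a connected subcurve which is tautological, when pointed by its
  markings and attaching nodes, may be replaced by \emph{any} curve
  with rational components of the same genus and number of points.
  A curve glued from tautological curves is tautological.
\item Let $s_0=0$ have an ordinary $e$-fold point with tangent cone
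  $f(x,y)=0$, where $e\ge3$, and let $s$ be nonzero there.
  In the limit of the curves $s_0+ts=0$, this point is replaced by the
  plane curve $z^e=f(x,y)$, attached along $z=0$.
  (Make a base change of order $e$ and blow up once.)
  This $e$-pointed curve is tautological by (1), since the linear
  system of curves of degree $e$ through its markings contains a nodal
  union of lines.
\end{enumerate}

\subsection{Adding a tail}

Any pointed curve becomes tautological after enough loops are attached
to it.

\begin{lemma}
  \label{lem:tail}
  For every $h\ge1$ there is a number $N_h$ with the following
  property.
  Let $(C,x_1,\dotsc,x_n)$ be nonsingular of genus $h$, with $n\ge1$.
  Then for some $N\le\max(N_h,n)$, attaching at $x_1$ a two-pointed
  curve of genus $N$ with rational components gives a tautological
  point of $\Mbar_{h+N,n}$.
\end{lemma}
\begin{proof}
  Let $e_0=2h+1$.
  A general net in $|e_0x_1|$ maps $C$ birationally to a nodal plane
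  curve of degree $e_0$, and sends the $x_i$ to nonsingular points.
  The number $\nu$ of nodes depends only on $h$.
  Let $e$ be the least integer with
  \begin{equation*}
    e>e_0+\nu,\qquad e(e+3)/2\ge n.
  \end{equation*}
  Set $N=\binom{e-1}2-h$.
  Either $e=e_0+\nu+1$ or $n>(e-1)(e+2)/2>N$, so $N$ is bounded as
  claimed.

  The space $I$ of nonsingular plane curves of degree $e$ with $n$
  distinct markings is irreducible.
  Since $n\le e(e+3)/2$, general markings on such a curve impose
  independent conditions on curves of degree $e$.
  So $I$ is birational to a projective bundle over an open subset of
  $(\PP^2)^n$, and is rational.
  The closure of its image in $\Mbar_{h+N,n}$ contains a union of
  lines.
  By (1), all points of this closure are tautological.

  To the plane model of $C$ add a general line through each node, and
  further general lines until the degree is $e$.
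  Mark a general point on one line together with $x_2,\dotsc,x_n$.
  This curve has only nodes and ordinary triple points.
  Smooth it in a general pencil, extending the markings to local
  sections.
  The limit is a tautological curve $C\cup R$, where $R$ is the
  connected union of the lines and of the cubics from (3).
  In particular, $R$ is tautological.
  It meets $C$ along a reduced divisor
  \begin{equation*}
    G\sim b\,x_1,\qquad b=e_0(e-e_0).
  \end{equation*}
  By (2), the class of $C\cup R$ does not depend on how the points of
  $G$ are matched with the attaching points of $R$.

  Now move $G$ in the pencil which joins it to $b\,x_1$.
  Let $T\to\PP^1$ be a finite cover by a nonsingular curve over which
  the points of the moving divisor can be ordered.
  Gluing $R$ along these points defines a rational map, hence a
  morphism, from $T$ to $\Mbar_{h+N,n}$.
  Every point over $G$ has tautological image.
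  Every point over $b\,x_1$ maps to a curve consisting of $C$ and a
  two-pointed tail at $x_1$, made of $R$ and rational components.
  By (2), each of these curves has the class of the curve in the
  statement.
  The two fibers of $T\to\PP^1$ are linearly equivalent, and the lemma
  follows after dividing by their degree.
\end{proof}

\subsection{Curves of high degree}

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
  Let $D\in|A^{\otimes d}|$ be the given curve and let
  $q_1,\dotsc,q_\delta$ be its nodes.
  By adding markings, we may assume $n\ge2$.
  The set of tautological points is a countable union of closed sets
  \cite[Section~2]{PaSc20}, so we may also assume that no $p_i$ lies
  over a node.

  Let $V\subset|A^{\otimes d}|$ be the linear system of curves which
  are singular at the $q_j$ and pass through the $p_i$.
  Normalization maps a neighborhood of $D$ in $V$ to $\Mbar_{g,n}$.
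  By (1), it suffices to find one tautological limit of these curves.

  Let $u=2\delta+n$ and $e=d-u$.
  Choose general curves $B_1,\dotsc,B_u\in|A|$, two through each $q_j$
  and one through each $p_i$.
  Choose general members $F_1,\dotsc,F_e$ of a general pencil in $|A|$.
  All these curves are nonsingular and connected, of the same genus
  $h$.
  Their union $D_0$ lies in $V$.
  It is nodal except for ordinary $e$-fold points at the $A^2$ base
  points of the pencil, which do not lie on $D$.

  Take the limit at $D_0$ along the pencil spanned by $D_0$ and $D$.
  It is obtained from $D_0$ by separating the branches at the $q_j$ and
  inserting at each base point a tautological plane curve of genus
  $\binom{e-1}2$, as in (3).
  If $h=0$, we are done.
  Otherwise we use the genus of these plane curves, which is quadratic
  in $d$, to supply the tails required by Lemma~\ref{lem:tail}.

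  Each $F_i$ has $(u+1)A^2$ special points.
  For large $d$,
  \begin{equation*}
    e\cdot\max\big(N_h,(u+1)A^2\big)\le\binom{e-1}2.
  \end{equation*}
  By (2), we can therefore replace one of the plane curves by a curve
  with rational components, in which a central part is joined to each
  $F_i$ by the tail that Lemma~\ref{lem:tail} prescribes for $F_i$.
  Each $F_i$ together with its tail is tautological.
  It follows that the union $R$ of all components other than the $B_j$
  is tautological.

  The curve $R$ is connected, meets every $B_j$, and has genus at least
  $\binom{e-1}2$.
  Each $B_j$ has at most $dA^2$ special points, and for large $d$,
  \begin{equation*}
    u\cdot\max(N_h,dA^2)\le\binom{e-1}2.
  \end{equation*}
  So we can replace $R$ in the same way by a curve with rational
  components which supplies a tail for each $B_j$.
  The result is glued from tautological curves.
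\end{proof}

\end{document}
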